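\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb E}}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D_G}
\newcommand{\qv}{\langle B\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Malliavin derivative and Clark--Ocone formula of $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We construct the Malliavin derivative on the
$G$-expectation space for every sublinear $G$, degenerate or not, and we
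determine its domain and its kernel. We then prove an integration by parts
formula and a Clark--Ocone formula under every probability that attains the
$G$-expectation. For nondegenerate $G$, we identify the integrand of the
$G$-martingale decomposition as the derivative of the conditional
$G$-expectation in the direction of the Malliavin derivative.

\section{Introduction}

Peng \cite{Peng} introduced $G$-Brownian motion as a model of volatility
uncertainty. Its distribution is given by the equation
$\partial_tu=G(D_x^2u)$, where $G$ is monotonic and sublinear. Much of the
adapted theory of Brownian motion has been extended to this setting. In
particular, Hu, Ji and Liu \cite{HJL} proved L\'evy's characterization and the
reflection principle with no nondegeneracy assumption. Soner, Touzi and Zhang
\cite{STZ} and Song \cite{Song} proved the decomposition
\begin{equation}\label{dec}
\E_t[\xi]=\E[\xi]+\int_0^tZ_s\cdot dB_s-K_t,
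\end{equation}
where $K$ is increasing. The process $Z$ is the superhedging strategy of the
claim $\xi$, and it is obtained by a limiting procedure.

For classical Brownian motion, $Z$ is given explicitly by the Clark--Ocone
formula $Z_t=E[D_t\xi|\F_t]$, where $D$ is the Malliavin derivative
\cite{Ocone,Nualart}. Our aim is to construct $D$ for $G$-Brownian motion and
to find the corresponding formula.

The $G$-expectation is a supremum over a family $\PP$ of martingale measures,
and one usually extends a classical result by applying it under each
$P\in\PP$. This method fails here. There are measures in $\PP$ under which $D$
is not closable and integration by parts is false (see Remark \ref{bad}). We
work instead with two subfamilies of $\PP$.

The first consists of the Gaussian measures, that is, the deterministic
volatilities. They do not determine the $G$-expectation, but we show that they
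determine all quasi-sure relations in $L_G^1$. With this and an
Ornstein--Uhlenbeck semigroup that leaves $\qv$ fixed, we prove that $D$ is
closable in $L_G^2$. We also describe its domain by classical Sobolev spaces
and show that its kernel is the set of continuous functions of $\qv$.

The second consists of the measures that are optimal for $\xi$. Under each of
them, we prove integration by parts and the Clark--Ocone formula in their
classical form. Since $Z$ must also be known under the measures that are not
optimal, we finally alternate between the two subfamilies and obtain
\begin{equation}\label{main}
v\cdot Z_t=\frac{d}{d\eps}\Big|_{\eps=0}\E_t[\xi+\eps\,v\cdot D_t\xi],
\qquad v\in\mathbb R^d.
\end{equation}
The existence of the derivative is part of the result. For linear $G$, formula
(\ref{main}) is the classical one.

Several ideas come from earlier work. Bion-Nadal and Kervarec \cite{BK} showed
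that a single probability can detect the null elements of a space such as
$L_G^1$; Theorem \ref{transfer} shows that Gaussian measures suffice. Peng and
Song \cite{PS} defined Sobolev spaces under $G$-expectation by means of adapted
path derivatives. Hu, Peng and Song \cite{HPS} proved a Stein identity for the
optimal laws of a one-dimensional $G$-normal variable, and (\ref{ibp}) below is
a path-space relative of it. Deriving integration by parts from Girsanov's
theorem is Bismut's method \cite{Bismut}, and Ornstein--Uhlenbeck smoothing is
a standard tool on Wiener space \cite{Nualart}. We know of no earlier version
of Theorems \ref{derivative}, \ref{optimal} or \ref{explicit}.

The results have two limitations. Formula (\ref{main}), unlike the other
theorems, is proved only for nondegenerate $G$ and under an integrability
condition on $t\mapsto D_t\xi$. Also, we do not treat the nonconvex
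$\tilde G$-expectations of \cite{HJL}.

Section 2 collects the known results that we use. Section 3 contains the
reduction to Gaussian measures. The Malliavin derivative is constructed in
Section 4, and the Clark--Ocone formulas are proved in Section 5.

\section{Preliminaries}

This section fixes the notation and states the results that we quote.

Let $T>0$ and $\Omega=C_0([0,T];\mathbb R^d)$. Let $B$ be the canonical process
and $(\F_t)$ its natural filtration. Let $\Gamma$ be a nonempty compact convex
set of nonnegative symmetric $d\times d$ matrices, and set
\[
G(M)=\tfrac12\sup_{\gamma\in\Gamma}\mathrm{tr}[\gamma M].
\]
We call $G$ nondegenerate if every element of $\Gamma$ is positive definite.
The expectations $\E$, $\E_t$ and the spaces $L_G^p(\Omega_t)$ are those of
\cite{Peng}. We write $L_G^p=L_G^p(\Omega_T)$, with norm $\|\cdot\|_p$. For
$\xi\in L_G^1$, the map $t\mapsto\E_t[\xi]$ is continuous in $L_G^1$. The space
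$M_G^1$ is the completion of the adapted step processes with values in $L_G^1$
under the norm $\E[\int_0^T|\eta_t|dt]$.

Let $\A$ be the set of paths $A_t=\int_0^ta_sds$ with $a_s\in\Gamma$. It is
compact for the uniform topology. Let $\PP$ be the set of probabilities on
$\Omega$ under which $B$ is a martingale with $\qv\in\A$ almost surely. A
property holds quasi-surely (q.s.) if it holds $P$-a.s.\ for all $P\in\PP$. Set
\[
\PP(t,P)=\{Q\in\PP:Q=P\text{ on }\F_t\}.
\]

\begin{theorem}\label{known}
Let $\xi\in L_G^1$.
\begin{description}
\item[(1)] (see \cite{DHP,DNS}) The set $\PP$ is weakly compact, and
\[
\E[\xi]=\max_{P\in\PP}E_P[\xi]
=\sup_\theta E\Big[\xi\Big(\int_0^\cdot\theta_sdW_s\Big)\Big].
\]
Here $W$ is a classical $d$-dimensional Brownian motion, and $\theta$ runs over
the processes that are progressive for its filtration and take values in
$\Gamma^{1/2}=\{\gamma^{1/2}:\gamma\in\Gamma\}$.
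\item[(2)] (see \cite{STZ,NvH}) For $P\in\PP$ and $t\le T$, we have
$\E_t[\xi]\ge E_P[\xi|\F_t]$, $P$-a.s., and
\[
E_P[\E_t[\xi]]=\max_{Q\in\PP(t,P)}E_Q[\xi].
\]
\end{description}
\end{theorem}

The map $P\mapsto E_P[\xi]$ is weakly continuous on $\PP$, because it is a
uniform limit of such maps with $\xi$ bounded and continuous. This is why the
two maxima are attained.

We fix a Borel version $\qv:\Omega\to\A$ of the quadratic variation. Along
partitions of $[0,t]$ with mesh tending to zero, the sums
$\sum_j(B_{r_{j+1}}-B_{r_j})(B_{r_{j+1}}-B_{r_j})^{\top}$ converge to $\qv_t$
in $L_G^2$. By the Stone--Weierstrass theorem, the functions
\begin{equation}\label{cyl}
A\mapsto g(A_{s_1},\dots,A_{s_m}),\qquad g\in C_b^\infty,
\end{equation}
are dense in $C(\A)$. Hence $\phi(\qv)\in L_G^2$ for every $\phi\in C(\A)$.

\begin{theorem}\label{song}
(see Theorem 4.5 and Corollary 4.9 of \cite{Song}) Let $G$ be nondegenerate and
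$\xi\in L_G^2$. Then (\ref{dec}) holds with $Z\in M_G^1$ and a continuous
increasing process $K$ starting from $0$. The integral
$\int_0^\cdot Z_s\cdot dB_s$ is a martingale under each $P\in\PP$, and
$\xi\mapsto Z$ is continuous from $L_G^2$ to $M_G^1$.
\end{theorem}

In \cite{Song}, the continuity is stated for $\int_0^TZ_s\cdot dB_s$ in
$L_G^\alpha$, $1<\alpha<2$. The form above follows from the
Burkholder--Davis--Gundy inequality under each $P$.

\section{Reduction to Gaussian measures}

For $A\in\A$, let $P^A\in\PP$ be the law of the centered Gaussian process with
independent increments and covariance matrix $A_t$ at time $t$. The map
$A\mapsto P^A$ is weakly continuous. By the classical L\'evy theorem, $P^A$ is
the only element of $\PP$ under which $\qv=A$.

In general, $\sup_AE_{P^A}[\xi]$ is strictly smaller than $\E[\xi]$.
Nevertheless, these measures detect every inequality in $L_G^1$.

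\begin{theorem}\label{transfer}
Let $\xi\in L_G^1$. If $\xi\le0$, $P^A$-a.s., for every $A\in\A$, then
$\xi\le0$ q.s.
\end{theorem}

\begin{proof}
Let $\theta$ be as in Theorem \ref{known}, and let $P_\theta$ be the law of
$\int_0^\cdot\theta_sdW_s$.

Suppose first that $\theta$ is a step process with only finitely many possible
paths $\vartheta^1,\dots,\vartheta^m$. On the event $\{\theta=\vartheta^j\}$,
the integrals $\int_0^\cdot\theta_sdW_s$ and $\int_0^\cdot\vartheta_s^jdW_s$
are the same finite sum. Therefore
\[
P_\theta\le\sum_{j=1}^mP^{A^j},\qquad A_t^j=\int_0^t(\vartheta_s^j)^2ds,
\]
and so $E_{P_\theta}[\xi^+]=0$.

For a general $\theta$, choose adapted step processes $\bar\theta^n$ converging
to $\theta$ in mean square on $[0,T]$. Replace each value of $\bar\theta^n$ by
a nearest point of a finite $1/n$-net of $\Gamma^{1/2}$. The resulting process
$\theta^n$ has finitely many paths, and
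$|\theta^n-\theta|\le2|\bar\theta^n-\theta|+1/n$. Thus
$P_{\theta^n}\to P_\theta$ weakly, and $E_{P_\theta}[\xi^+]=0$ by continuity.
Taking the supremum over $\theta$ gives $\E[\xi^+]=0$.
\end{proof}

\begin{corollary}\label{const}
If $\xi\in L_G^1$ is almost surely constant under each $P^A$, then
$\xi=\phi(\qv)$ q.s.\ for some $\phi\in C(\A)$.
\end{corollary}

\begin{proof}
The function $\phi(A)=E_{P^A}[\xi]$ is continuous. Apply Theorem \ref{transfer}
to $|\xi-\phi(\qv)|$.
\end{proof}

\begin{remark}
Let $d=1$. The reflection principle of \cite{HJL} rests on the fact that
$B\mapsto\int_0^\cdot\mathrm{sgn}(B_s)dB_s$ preserves the $G$-expectation. The
elements of $L_G^1$ that are invariant under this map are exactly the variables
$\phi(\qv)$ with $\phi\in C(\A)$. Indeed, the map preserves $\qv$, commutes
with deterministic time changes, and is ergodic on Wiener space by Ling's
theorem \cite{Ling}. So an invariant variable is constant under each $P^A$, and
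Corollary \ref{const} applies.
\end{remark}

\section{Malliavin derivative of $G$-Brownian motion}

In this section $G$ may be degenerate. We begin with the space in which the
derivative takes its values.

For measurable $\mathbb R^d$-valued processes $u$ and $h$, not necessarily
adapted, set
\[
(u,h)_B=\int_0^Tu_t^{\top}d\qv_t\,h_t,\qquad |u|_B=(u,u)_B^{1/2}.
\]
For $P\in\PP$, let $\HH(P)$ be the Hilbert space with scalar product
$E_P[(u,h)_B]$. Let $\HH_G$ be the completion of the step processes
\[
u=\sum_i\xi_iI_{[t_i,t_{i+1})},\qquad \xi_i\in(L_G^2)^d,
\]
under $\|u\|=(\E[|u|_B^2])^{1/2}$.

The map $u\mapsto|u|_B$ is $1$-Lipschitz, so it extends to a map from $\HH_G$
to $L_G^2$. Each $u\in\HH_G$ also determines an element of every $\HH(P)$,
whose pathwise norm is $P$-a.s.\ equal to this extension. Applying Theorem
\ref{transfer} to $|u|_B$, we obtain
\begin{equation}\label{inj}
u=0\text{ in }\HH(P^A)\text{ for all }A\in\A
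\quad\Longrightarrow\quad u=0\text{ in }\HH_G.
\end{equation}

Let $\mathcal S$ be the set of variables $\xi=f(B_{t_1},\dots,B_{t_n})$, where
$f$ is smooth and all its derivatives have polynomial growth. Let
$\mathcal S_b$ be the subset with $f\in C_b^\infty$. It is dense in $L_G^1$ and
in $L_G^2$. For $\xi\in\mathcal S$, define
\begin{equation}\label{D}
D_t\xi=\sum_{i=1}^n\nabla_if(B_{t_1},\dots,B_{t_n})I_{[0,t_i)}(t).
\end{equation}

Under $P^A$, the Wiener integral is an isonormal Gaussian process on
$L^2([0,T],dA)$. We denote its classical Malliavin derivative by $D^A$. This is
a closed operator from $L^2(P^A)$ to $\HH(P^A)$, with domain
$\mathbb D^{1,2}(P^A)$. It is given by (\ref{D}) on $\mathcal S$, and its
kernel consists of the constants (see Section 1.2 of \cite{Nualart}).

\begin{theorem}\label{derivative}
The operator $D$ is well defined and closable from $L_G^2$ to $\HH_G$. Denote
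the domain of its closure by $\DD$. For $\xi\in L_G^2$ and $u\in\HH_G$, the
following are equivalent:
\begin{description}
\item[(1)] $\xi\in\DD$ and $D\xi=u$;
\item[(2)] for every $A\in\A$, we have $\xi\in\mathbb D^{1,2}(P^A)$ and
$D^A\xi=u$ in $\HH(P^A)$.
\end{description}
The kernel of $D$ is $\{\phi(\qv):\phi\in C(\A)\}$.
\end{theorem}

The main point is (2)$\Longrightarrow$(1), where one sequence of smooth
variables must approximate $\xi$ under all $P\in\PP$ at once. Two lemmas
prepare for it.

\begin{lemma}\label{frozen}
Suppose that $\Phi(\cdot,A)\in C_b^\infty(\mathbb R^{nd})$ for $A\in\A$, and
that $A\mapsto\Phi(\cdot,A)$ is continuous for the $C_b^1$ norm. Then
$\Phi(B_{t_1},\dots,B_{t_n},\qv)\in\DD$, and its derivative is given by
(\ref{D}) with $\qv$ held fixed.
\end{lemma}

\begin{proof}
By a partition of unity on $\A$, the map $A\mapsto\Phi(\cdot,A)$ is a uniform
limit in $C_b^1$ of finite sums $\sum_k\chi_k(A)\Phi(\cdot,A^k)$. We may take
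each $\chi_k$ of the form (\ref{cyl}). So it is enough to consider
\[
\eta=g(\qv_{s_1},\dots,\qv_{s_m})\,\zeta,\qquad
g\in C_b^\infty,\ \zeta\in\mathcal S_b.
\]

Let $\pi=\{r_j\}$ be a partition containing $s_1,\dots,s_m$. Let $Q^\pi$ be the
vector of quadratic sums along $\pi$ up to these times. Then
$\eta^\pi=g(Q^\pi)\zeta$ belongs to $\mathcal S$, and
\[
|D_t\eta^\pi-g(Q^\pi)D_t\zeta|\le C|B_{r_{j+1}}-B_{r_j}|
\quad\text{for }t\in[r_j,r_{j+1}).
\]
Hence $\|D\eta^\pi-g(Q^\pi)D\zeta\|^2\le C\sum_j(r_{j+1}-r_j)^2$. As the mesh
tends to zero, $\eta^\pi\to\eta$ in $L_G^2$ and
$D\eta^\pi\to g(\qv_{s_1},\dots,\qv_{s_m})D\zeta$ in $\HH_G$.
\end{proof}

For $\rho\in(0,1)$, put $\kappa=\sqrt{1-\rho^2}$ and
\[
U_\rho\xi(\omega)=\int_\Omega\xi(\rho\omega+\kappa\omega')\,
P^{\qv(\omega)}(d\omega').
\]
Under $P^A$, this is Mehler's formula for the classical Ornstein--Uhlenbeck
semigroup. On step processes, we let $U_\rho$ act on each coefficient.

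\begin{lemma}\label{OU}
The operator $U_\rho$ defines a contraction on $L_G^2$ and on $\HH_G$. On both
spaces, it tends strongly to the identity as $\rho\uparrow1$. Moreover,
$U_\rho(L_G^2)\subset\DD$.
\end{lemma}

\begin{proof}
Fix $P\in\PP$ and write $d\qv_t=a_tdt$. On a product space, let $W$ be a
Brownian motion independent of $B$, and set
\[
B'=\int_0^\cdot a_s^{1/2}dW_s,\qquad X=\rho B+\kappa B'.
\]
The conditional law of $B'$ given $B$ is $P^{\qv}$. The process $X$ is a
martingale with $\langle X\rangle=\qv$, so its law belongs to $\PP$. Thus
\begin{equation}\label{contr}
E_P[U_\rho\eta]\le\sup_{Q\in\PP}E_Q[\eta]
\quad\text{for every Borel }\eta\ge0.
\end{equation}
In particular, $U_\rho$ respects quasi-sure equality. Jensen's inequality gives
$(U_\rho\xi)^2\le U_\rho(\xi^2)$. Since $\langle X\rangle=\qv$, it also gives
$|U_\rho u|_B^2\le U_\rho(|u|_B^2)$ for step processes $u$.

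Let $\xi=f(B_{t_1},\dots,B_{t_n})\in\mathcal S_b$, and let $\mu_A$ be the law
of $(B_{t_1},\dots,B_{t_n})$ under $P^A$. Then
\[
U_\rho\xi=\Phi(B_{t_1},\dots,B_{t_n},\qv),\qquad
\Phi(x,A)=\int f(\rho x+\kappa y)\mu_A(dy).
\]
The functions $f$ and $\nabla f$ are bounded and Lipschitz, so Lemma
\ref{frozen} applies, and $U_\rho\xi\in\DD$. Also
\[
|U_\rho\xi-\xi|\le C\Big((1-\rho)\max_{t\le T}|B_t|+\kappa\Big).
\]
The first two assertions now follow from (\ref{contr}) and the density of
$\mathcal S_b$.

For the same $\xi$ and a deterministic $h\in L^2([0,T],dA)$, Gaussian
integration by parts gives, $P^A$-a.s.,
\[
(DU_\rho\xi,h)_B(\omega)=\frac\rho\kappa\int_\Omega
\xi(\rho\omega+\kappa\omega')
\Big(\int_0^Th_t\cdot d\omega_t'\Big)P^A(d\omega').
\]
By the Cauchy--Schwarz inequality,
\[
|DU_\rho\xi|_B^2\le(\rho/\kappa)^2\,U_\rho(\xi^2),\quad P^A\text{-a.s.}
\]
Both sides belong to $L_G^1$, so Theorem \ref{transfer} shows that this holds
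q.s. By (\ref{contr}), $\|DU_\rho\xi\|\le(\rho/\kappa)\|\xi\|_2$. The last
assertion follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derivative}]
Let $\xi_n\in\mathcal S$, with $\xi_n\to\xi$ in $L_G^2$ and $D\xi_n\to u$ in
$\HH_G$. Both convergences hold under each $P^A$. Since $D^A$ is closed, (2)
holds. If $\xi=0$, then $u=0$ by (\ref{inj}). This proves that $D$ is well
defined and closable, and that (1) implies (2). The two lemmas have not been
used so far.

Assume (2). By Lemma \ref{OU}, $U_\rho\xi\in\DD$. Under each $P^A$, the
classical commutation relation gives
\[
DU_\rho\xi=D^AU_\rho\xi=\rho U_\rho D^A\xi=\rho U_\rho u.
\]
By (\ref{inj}), $DU_\rho\xi=\rho U_\rho u$ in $\HH_G$. As $\rho\uparrow1$, we
have $U_\rho\xi\to\xi$ and $\rho U_\rho u\to u$. This gives (1).

If $D\xi=0$, then $\xi$ is constant under each $P^A$, and Corollary \ref{const}
applies. Conversely, $\phi(\qv)$ satisfies (2) with $u=0$.
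\end{proof}

\begin{remark}\label{bad}
The theorem cannot be proved separately under each $P\in\PP$. Let $d=1$ and
$\Gamma=[\underline\sigma^2,\bar\sigma^2]$ with
$\underline\sigma<\bar\sigma$. Choose $g\in C_b^\infty$ with $g'>0$ and with
values in a compact subset of $(\underline\sigma^2,\bar\sigma^2)$. By Riemann
sums and Lemma \ref{frozen},
\[
\eta=\int_0^Tg(B_s)ds-\qv_T\in\DD,\qquad
D_t\eta=\int_t^Tg'(B_s)ds>0\quad(t<T).
\]
Let $P\in\PP$ be the law of the solution of $dX=\sqrt{g(X)}\,dW$, $X_0=0$. Then
$\eta=0$, $P$-a.s. Hence $D$ is not closable in $L^2(P)$, and integration by
parts fails under $P$. The example also shows that a nonvanishing derivative
does not force the law of a variable to have a density under each $P\in\PP$.
\end{remark}

\section{Clark--Ocone formula of $G$-Brownian motion}

We first identify a class of measures under which integration by parts does
hold.

\begin{definition}
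Let $\xi\in L_G^1$ and $t\le T$. A measure $P\in\PP$ is optimal for $\xi$ after
$t$ if $E_P[\xi]=E_P[\E_t[\xi]]$.
\end{definition}

By Theorem \ref{known}, this means that $P$ maximizes $E_Q[\xi]$ over
$Q\in\PP(t,P)$. Every element of $\PP$ agrees on $\F_t$ with such a measure.
For $t=0$, the condition is $E_P[\xi]=\E[\xi]$.

Let $\Pi_P$ be the orthogonal projection of $\HH(P)$ onto the subspace of
progressive processes. If $G$ is nondegenerate, then
$(\Pi_Pu)_t=E_P[u_t|\F_t]$ for a.e.\ $t$. The next theorem holds for every $G$.

\begin{theorem}\label{optimal}
Let $\xi\in\DD$, and let $P$ be optimal for $\xi$ after $t$. For every
progressive $h\in\HH(P)$ that vanishes on $[0,t)$,
\begin{equation}\label{ibp}
E_P\Big[\xi\int_0^Th_s\cdot dB_s\Big]=E_P[(D\xi,h)_B].
\end{equation}
Furthermore,
\begin{equation}\label{co}
\xi=\E_t[\xi]+\int_t^T(\Pi_PD\xi)_s\cdot dB_s,\quad P\text{-a.s.}
\end{equation}
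\end{theorem}

\begin{proof}
\textbf{Step 1: Integration by parts.} By density, we may assume that $h$ is
bounded. For $\eps\in\mathbb R$, set
\[
X^\eps=B+\eps\int_0^\cdot d\qv_s\,h_s,\qquad
L^\eps=\exp\Big(-\eps\int_0^Th_s\cdot dB_s-\frac{\eps^2}2|h|_B^2\Big).
\]
By Girsanov's theorem, $X^\eps$ is a martingale under $L^\eps P$, and
$\langle X^\eps\rangle=\qv$. Its law $P^\eps$ under $L^\eps P$ therefore
belongs to $\PP(t,P)$. For $\eta\in L_G^2$, put
\[
\psi_\eta(\eps)=E_{P^\eps}[\eta]=E_P[L^\eps\eta(X^\eps)].
\]
Since $P$ is optimal, $\psi_\xi$ attains its maximum at $0$.

If $\eta\in\mathcal S$, we may differentiate under the expectation:
\[
\psi_\eta'(\eps)=E_P\Big[L^\eps\Big(\big((D\eta)(X^\eps),h\big)_B
-\eta(X^\eps)\int_0^Th_s\cdot dX_s^\eps\Big)\Big].
\]
Apply the Cauchy--Schwarz inequality under $L^\eps P$. Since $P^\eps\in\PP$, we
get
\[
|\psi_\eta'(\eps)|\le C(\|D\eta\|+\|\eta\|_2),
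\]
where $C$ depends only on $T$, $\Gamma$ and the bound on $h$.

Choose $\xi_n\in\mathcal S$ with $\xi_n\to\xi$ and $D\xi_n\to D\xi$. Then
$\psi_{\xi_n}\to\psi_\xi$, and the derivatives $\psi_{\xi_n}'$ converge
uniformly. So $\psi_\xi$ is differentiable, and
\[
0=\psi_\xi'(0)=E_P\Big[(D\xi,h)_B-\xi\int_0^Th_s\cdot dB_s\Big].
\]

\textbf{Step 2: Representation.} The measure $P$ need not have the martingale
representation property, so we must show that $\xi$ has no orthogonal part. Let
$V$ be the closed subspace of $L^2(P)$ formed by the variables
$\eta+\int_t^Th_s\cdot dB_s$, where $\eta\in L^2(\F_t,P)$ and $h\in\HH(P)$ is
progressive.

The bounded elements of $V^\perp$ are dense in $V^\perp$. To see this, take a
bounded variable $\zeta$ and write
\[
\zeta=E_P[\zeta|\F_t]+\int_t^Th_s\cdot dB_s+N,\qquad N\in V^\perp.
\]
The variables $N$ obtained in this way are dense in $V^\perp$. Let $(\bar\F_s)$
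be the usual augmentation of the filtration, and set
\[
\tau_n=\inf\Big\{s\ge t:\Big|\int_t^sh_r\cdot dB_r\Big|\ge n\Big\}\wedge T.
\]
Then $E_P[N|\bar\F_{\tau_n}]$ is bounded and converges to $N$ in $L^2(P)$. It
belongs to $V^\perp$, because $V$ is stable under conditioning on
$\bar\F_{\tau_n}$.

Now let $N\in V^\perp$ be bounded. For small $|\eps|$, the measure
$(1+\eps N)P$ is a probability equivalent to $P$, and it agrees with $P$ on
$\F_t$. The process $B$ remains a martingale under it, since
$I_F(B_s^i-B_r^i)\in V$ for $r<s$ and $F\in\F_r$. Thus
$(1+\eps N)P\in\PP(t,P)$. Optimality, used for both signs of $\eps$, gives
$E_P[\xi N]=0$.

It follows that $\xi\in V$, that is,
$\xi=E_P[\xi|\F_t]+\int_t^Th_s\cdot dB_s$ for some $h$. We have
$E_P[\xi|\F_t]\le\E_t[\xi]$, and the two sides have the same mean, so they are
equal. Finally, (\ref{ibp}) and It\^o's isometry give $h=\Pi_PD\xi$ on $[t,T]$.
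\end{proof}

From now on, $G$ is nondegenerate. We call $\xi\in\DD$ \emph{regular} if there
is a Bochner integrable map $[0,T]\to(L_G^1)^d$ that coincides with $D\xi$,
$dt\otimes P$-a.e., for every $P\in\PP$. We denote its value at $t$ by
$D_t\xi$. In this case, $t\mapsto\E_t[\xi+v\cdot D_t\xi]$ defines an element of
$M_G^1$ for each $v\in\mathbb R^d$, as one sees by approximating $D\xi$ with
step functions.

The following theorem determines $Z$ under all measures in $\PP$.

\begin{theorem}\label{explicit}
Let $G$ be nondegenerate, let $\xi\in\DD$ be regular, and let $Z$ be the
integrand in (\ref{dec}). Then, for every $v\in\mathbb R^d$,
\[
\lim_{\eps\to0}\E\left[\int_0^T\left|
\frac{\E_t[\xi+\eps\,v\cdot D_t\xi]-\E_t[\xi]}{\eps}-v\cdot Z_t
\right|dt\right]=0.
\]
In particular, $|Z_t|\le\E_t[|D_t\xi|]$, $dt\otimes P$-a.e., for every
$P\in\PP$.
\end{theorem}

The proof uses a lemma that passes from optimal measures to arbitrary ones.

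\begin{lemma}\label{switch}
Let $\xi\in L_G^1$, and let $\Psi\in M_G^1$ be nonnegative. Suppose that
$E_Q[\int_s^T\Psi_tdt]=0$ for every $s\le T$ and every $Q$ that is optimal for
$\xi$ after $s$. Then $\Psi=0$.
\end{lemma}

\begin{proof}
Fix $A\in\A$ and $\lambda\in(0,1)$. For $n\ge1$, set
\[
t_i=\frac{iT}n,\qquad s_i=t_i+\frac{\lambda T}n,\qquad
J_n=\bigcup_{i=0}^{n-1}[t_i,s_i].
\]
Start from $P^A$ and perform two operations for $i=0,\dots,n-1$ in turn. First,
replace the current measure by a measure $Q_i$ that agrees with it on
$\F_{t_i}$ and is optimal for $\xi$ after $t_i$. Second, keep $Q_i$ on
$\F_{s_i}$ and continue after $s_i$ with independent Gaussian increments of
covariance $dA$.

The final measure $P_n$ belongs to $\PP$ and agrees with $Q_i$ on $\F_{s_i}$
for every $i$. Let $\delta_A=\sup_t|\qv_t-A_t|$, which is an element of
$L_G^1$. Since $\Psi$ is adapted and $d\qv=dA$ outside $J_n$, we have
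\begin{equation}\label{Pn}
E_{P_n}\Big[\int_{J_n}\Psi_tdt\Big]=0,\qquad
E_{P_n}[\delta_A]\le\lambda T\,\mathrm{diam}\,\Gamma.
\end{equation}

Along a subsequence, $P_n$ converges weakly to some $R_\lambda\in\PP$. Along
this subsequence,
\[
E_{P_n}\Big[\int_{J_n}\eta_tdt\Big]\longrightarrow
\lambda E_{R_\lambda}\Big[\int_0^T\eta_tdt\Big]
\quad\text{for all }\eta\in M_G^1.
\]
For a step process, this follows from weak continuity and the fact that
$|J_n\cap I|\to\lambda|I|$ for each interval $I$. It extends to $M_G^1$ because
both sides are $1$-Lipschitz in $\eta$. So (\ref{Pn}) gives
\[
E_{R_\lambda}\Big[\int_0^T\Psi_tdt\Big]=0,\qquad
E_{R_\lambda}[\delta_A]\le\lambda T\,\mathrm{diam}\,\Gamma.
\]

Let $R$ be a weak limit point of $R_\lambda$ as $\lambda\downarrow0$. Then
$\qv=A$, $R$-a.s., so $R=P^A$ by L\'evy's theorem. Hence $\int_0^T\Psi_tdt=0$,
$P^A$-a.s. Since $A$ is arbitrary, Theorem \ref{transfer} gives $\Psi=0$.
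\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Inequalities between processes are understood in $M_G^1$.

\textbf{Step 1: Lower bound.} We claim that, for every $v\in\mathbb R^d$,
\begin{equation}\label{sub}
\E_t[\xi+v\cdot D_t\xi]\ge\E_t[\xi]+v\cdot Z_t.
\end{equation}

Let $Q$ be optimal for $\xi$ after $s$. Taking expectations in (\ref{dec}), we
see that $K_T=K_s$, $Q$-a.s. Hence $\E_t[\xi]=E_Q[\xi|\F_t]$ for $t\ge s$.
Comparing (\ref{dec}) with (\ref{co}) and using nondegeneracy, we also get
$Z_t=E_Q[D_t\xi|\F_t]$ for a.e.\ $t\ge s$. By Theorem \ref{known}, for such
$t$,
\[
\E_t[\xi+v\cdot D_t\xi]\ge E_Q[\xi+v\cdot D_t\xi|\F_t]
=\E_t[\xi]+v\cdot Z_t,\quad Q\text{-a.s.}
\]
Thus the process
$\Psi_t=(\E_t[\xi]+v\cdot Z_t-\E_t[\xi+v\cdot D_t\xi])^+$ satisfies the
assumption of Lemma \ref{switch}. This proves (\ref{sub}).

Now fix $v$. For $\eps>0$, write
\[
w_t=v\cdot D_t\xi,\qquad
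\Delta_t^\eps=\frac{\E_t[\xi+\eps w_t]-\E_t[\xi]}\eps.
\]
Applying (\ref{sub}) with $\eps v$ gives $\Delta^\eps\ge v\cdot Z$.

\textbf{Step 2: Upper bound.} Let $\zeta\in\mathcal S_b$. The variable
$\xi'=\xi+\eps\zeta$ is regular. Denote its integrand in (\ref{dec}) by
$Z^{\eps,\zeta}$. We apply (\ref{sub}) to $\xi'$ and the vector $-\eps v$:
\[
\E_t[\xi'-\eps v\cdot D_t\xi']\ge\E_t[\xi']-\eps v\cdot Z_t^{\eps,\zeta}.
\]
Let $C_\zeta$ be a bound for $|v\cdot D\zeta|$. By sub-additivity,
\begin{align*}
\E_t[\xi'-\eps v\cdot D_t\xi']
&\le\E_t[\xi]+\eps\E_t[|\zeta-w_t|]+C_\zeta\eps^2,\\
\E_t[\xi']&\ge\E_t[\xi+\eps w_t]-\eps\E_t[|\zeta-w_t|].
\end{align*}
Together with Step 1, these three inequalities give
\begin{equation}\label{squeeze}
0\le\Delta_t^\eps-v\cdot Z_t
\le|v|\,|Z_t^{\eps,\zeta}-Z_t|+2\E_t[|\zeta-w_t|]+C_\zeta\eps.
\end{equation}

\textbf{Step 3: Passage to the limit.} Let $\delta>0$. Since $w$ is Bochner
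integrable and $\mathcal S_b$ is dense in $L_G^1$, there are a partition of
$[0,T]$ into intervals $I_1,\dots,I_m$ and variables $\zeta_j\in\mathcal S_b$
such that
\[
\sum_{j=1}^m\int_{I_j}\E[|\zeta_j-w_t|]dt\le\delta.
\]
Using (\ref{squeeze}) with $\zeta=\zeta_j$ on $I_j$, we obtain
\[
\|\Delta^\eps-v\cdot Z\|_{M_G^1}
\le|v|\sum_{j=1}^m\|Z^{\eps,\zeta_j}-Z\|_{M_G^1}
+2\delta+\eps T\max_jC_{\zeta_j}.
\]
By Theorem \ref{song}, the sum tends to zero as $\eps\downarrow0$. Since
$\delta$ is arbitrary, $\Delta^\eps\to v\cdot Z$ in $M_G^1$. Replacing $v$ by
$-v$ gives the limit as $\eps\uparrow0$.

Finally, (\ref{sub}) implies $v\cdot Z_t\le|v|\,\E_t[|D_t\xi|]$. Letting $v$
run over a countable dense set of unit vectors proves the last assertion.
\end{proof}

We close with two classes of examples. In both, Theorem \ref{derivative}
reduces the verification to a classical computation. We use the fact that every
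element of $L^2([0,T];(L_G^2)^d)$ defines an element of $\HH_G$.

\begin{remark}
Let $dX_t=b(X_t)dt+\sigma(X_t)dB_t$, $X_0=x$, and $\xi=\varphi(X_T)$, where
$b,\sigma,\varphi\in C_b^\infty$. The Jacobian $J_t$ and its inverse solve
linear $G$-SDEs with bounded coefficients. Hence
\[
u_t=\big(J_TJ_t^{-1}\sigma(X_t)\big)^{\top}\nabla\varphi(X_T)
\]
is continuous in $t$ with values in $(L_G^2)^d$. Under each $P^A$ it equals
$D^A\xi$ (see Sections 2.2 and 2.3 of \cite{Nualart}). So $\xi$ is a regular
element of $\DD$ with $D\xi=u$.
\end{remark}

\begin{remark}
Let $d=1$ and $S_t=\max_{s\le t}B_s$. Consider $\xi=\varphi(S_T-B_T)$ with
$\varphi\in C_b^\infty$, whose $G$-expectation is given by the reflection
principle of \cite{HJL}. Put $R_t=\max_{t\le s\le T}B_s-S_t$. Under each $P^A$,
the classical derivative of the maximum gives
\[
D_t^A\xi=-\varphi'(S_T-B_T)I_{\{R_t<0\}}.
\]

Fix $t\in(0,T)$. Under any $P\in\PP$, the path exceeds a level immediately
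after hitting it, so $R_t=0$ forces $B_T=S_t$. This event is $P$-null, because
points are polar for nondegenerate $G$-normal variables \cite{HWZ}. By weak
compactness, $\sup_PP(|R_t|\le\delta)\to0$ as $\delta\downarrow0$. It follows
that $t\mapsto I_{\{R_t<0\}}$ is a bounded continuous map from $(0,T)$ to
$L_G^2$. Hence $\xi$ is a regular element of $\DD$, and
\[
Z_t=\frac d{d\eps}\Big|_{\eps=0}
\E_t\big[\varphi(S_T-B_T)-\eps\varphi'(S_T-B_T)I_{\{R_t<0\}}\big].
\]
\end{remark}

\end{document}
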